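\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Verbitsky's theorem on pseudoholomorphic curves\\ from Sard's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,J,\omega)$ be an almost Hermitian manifold with $d\omega$ of type
$(3,0)+(0,3)$, for example a nearly K\"ahler manifold. Verbitsky's theorem
says that volume is constant on each connected component of the moduli
space of pseudoholomorphic curves, so that the components are compact when
$M$ is. We give a one-page proof that uses no paths in the moduli space and
no analysis of degenerating curves. The curves are critical points of
$u\mapsto\int u^*\omega$, so by Sard's theorem their volumes form a null
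set, and a null set contains no interval. An example shows that the theorem
fails in low regularity, and that there can be infinitely many components
of bounded volume.
\end{abstract}

\section{The theorem and what is new}

Let $(M,J,\omega)$ be a $C^\infty$ almost Hermitian manifold, of any
dimension and not necessarily compact, such that
\begin{equation}\label{type}
d\omega\in\Lambda^{3,0}(M)\oplus\Lambda^{0,3}(M).
\end{equation}
A \emph{curve} is a smooth map $u\colon(\Sigma,j)\to M$ from a closed,
possibly disconnected Riemann surface, with $du\circ j=J\,du$. Its volume
is $\Vol(u)=\int_\Sigma u^*\omega$. Singular, reducible and multiply covered
curves of every genus are allowed.

The \emph{moduli space} $\mathcal M$ is the set of nonzero cycles
$u_*[\Sigma]$, that is, of unparametrized curves with multiplicities. Its
topology is given by Hausdorff convergence of supports together with weak
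convergence of currents \cite[\S2.1]{DIW}. The function $\Vol$ is continuous
on $\mathcal M$, being locally the pairing with a compactly supported cutoff
of $\omega$.

\begin{theorem}\label{main}
Assume \eqref{type}.
\begin{enumerate}
\item[(a)] The volumes of all curves in $M$ form a subset of $\R$ of
Lebesgue measure zero.
\item[(b)] Volume is constant on each connected component of $\mathcal M$.
More generally, it is constant on any connected topological space of curves
on which it is continuous.
\item[(c)] If $M$ is compact, each connected component of $\mathcal M$ is
compact.
\end{enumerate}
\end{theorem}

Constancy of volume and compactness are the main result of Verbitsky
\cite[Theorem 2.10, Corollary 2.11]{V}. Part (a), the resulting proof, and
the example in Section~\ref{example} are, to my knowledge, new.

\paragraph{Multiplicities.}
In \cite{V}, curves are subsets with the Hausdorff distance, and continuity
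of volume is quoted as part of Gromov's theorem. This has to be read with
multiplicities. Otherwise both continuity and constancy of volume fail
already in $\mathbb{CP}^2$, where the conics $x^2=tyz$ converge as sets to a
line when $t\to0$. The general form of (b) does not depend on such
conventions, and its continuity hypothesis is clearly necessary. It covers
cycles and stable maps, and also curves defined as subsets as in \cite{V}
(see the appendix).

\paragraph{Comparison with the known proof.}
The only earlier proof I know is that of \cite{V}. It joins two curves by a
path and integrates $d\omega$ over the three-dimensional set that the path
sweeps out. For this it needs that
\begin{enumerate}
\item[(i)] connected components of the moduli space are path connected;
\item[(ii)] the path can be chosen so that the swept set is smooth outside
Hausdorff codimension two;
\item[(iii)] Stokes' formula and fibre integration are valid on this singular
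set.
\end{enumerate}
Given these, the computation takes a few lines. But (i) and (ii) are
structure statements about the whole moduli space, including the places
where curves become singular, split, or change genus. In \cite{V}, (i) is
tacit and (ii) rests on a general reference to the local theory of moduli
spaces. Section~\ref{example} shows that this reduction to good paths is
not a formality.

The proof below removes all three steps. It takes place on one fixed smooth
surface, in an open subset of a Hilbert space. Constancy of volume is
obtained without gluing, stratification, transversality or Gromov
compactness.

Step 1 of the proof is the infinitesimal form of Verbitsky's computation.
Step 2 is the usual Lyapunov--Schmidt reduction. The idea of combining a
finite-dimensional reduction with Sard's theorem comes from the proof that a
Hamiltonian action spectrum is nowhere dense \cite{HZ,Sc}.

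\paragraph{Standard facts used.}
Besides the implicit function theorem and basic properties of the Sobolev
spaces $H^k$, parts (a) and (b) use three textbook facts.
\begin{description}
\item[Sard's theorem \cite{Mo,Sa}.] The critical values of a $C^\infty$ real
function on a second countable finite-dimensional manifold form a null set.
\item[Riemann surfaces depend on finitely many parameters \cite{EE}.] A
closed oriented surface $\Sigma$ has a smooth family $(j_t)_{t\in\R^d}$ of
complex structures that contains every isomorphism class. (Take the
Teichm\"uller family on each component.)
\item[The elliptic estimate.] A first-order linear differential operator
$L\colon H^3\to H^2$ on a closed manifold, with smooth coefficients and
injective symbol, has finite-dimensional kernel and closed range. (The
operator $L^*L$ is elliptic, so
$\|\xi\|_{H^3}\le C(\|L\xi\|_{H^2}+\|\xi\|_{L^2})$. Apply Rellich's lemma and
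\cite[Lemma A.1.1]{MS}.)
\end{description}

\section{Proof of Theorem~\ref{main}}

There are countably many closed oriented surfaces up to diffeomorphism. So
for (a) we may fix $\Sigma$ and consider only curves with domain
$(\Sigma,j_t)$, $t\in\R^d$.

Embed $M$ in $\R^N$, and let $r\colon U\to M$ be a smooth retraction of an
open tubular neighbourhood. For $x\in U$, regard $K(x)=J_{r(x)}\circ dr_x$ as
an $N\times N$ matrix. The set
\[
X=\{(t,u)\in\R^d\times H^3(\Sigma,\R^N):\ u(\Sigma)\subset U\}
\]
is open in a separable Hilbert space. On $X$ define
\[
A(t,u)=\int_\Sigma u^*r^*\omega,\qquad
F(t,u)=du\circ j_t-K(u)\,du\ \in\ H^2(\Sigma,T^*\Sigma\otimes\R^N).
\]
Both maps are $C^\infty$, since on a surface multiplication and composition
with a smooth function are smooth operations on $H^k$ for $k\ge2$. Let
$Z\subset X$ be the set of $(t,u)$ such that $u\colon(\Sigma,j_t)\to M$ is a
curve. On $Z$ we have $F=0$ and $A=\Vol$. We must show that $A(Z)$ is null.

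\medskip\noindent
\textbf{Step 1. Every $(t,u)\in Z$ is a critical point of $A$.}
A form $\Omega$ of type $(3,0)$ or $(0,3)$ satisfies
$\Omega(\cdot,w,Jw)=\pm i\,\Omega(\cdot,w,w)=0$. Hence \eqref{type} gives
$d\omega(\cdot,w,Jw)=0$ for all $w\in TM$. By Cartan's formula and Stokes'
theorem on the closed surface $\Sigma$, for smooth $\xi$,
\[
dA_{(t,u)}(\tau,\xi)=\int_\Sigma d\omega\bigl(dr(\xi),\,du(\cdot),\,du(\cdot)\bigr).
\]
On a frame $(v,j_tv)$ the integrand is $d\omega(dr(\xi),w,Jw)=0$, where
$w=du(v)$. Smooth $\xi$ are dense, so $dA_{(t,u)}=0$.

\medskip\noindent
\textbf{Step 2. Near each $z=(t,u)\in Z$, the set $Z$ lies in a
finite-dimensional submanifold.}
The derivative of $F$ at $z$ in the variable $u$ is
\[
L\xi=d\xi\circ j_t-K(u)\,d\xi-dK_u(\xi)\,du .
\]
Its symbol at a covector $\eta\ne0$ sends $a\in\R^N$ to
$(\eta\circ j_t)\otimes a-\eta\otimes K(u)a$. On a nonzero vector
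$v\in\ker\eta$ this takes the value $\eta(j_tv)\,a$, and $\eta(j_tv)\ne0$. So
the symbol is injective, and $L$ has finite-dimensional kernel and closed
range. The same holds for $dF_z$, which has only $d$ more variables.

Let $P$ be the orthogonal projection onto the range $R$ of $dF_z$. The
derivative of $PF\colon X\to R$ at $z$ is surjective and has
finite-dimensional kernel. By the implicit function theorem, $z$ has an open
neighbourhood $O$ such that $W=O\cap\{PF=0\}$ is a finite-dimensional
$C^\infty$ submanifold. It contains $Z\cap O$.

\medskip\noindent
\textbf{Step 3. Conclusion.}
By Step 1, every point of $Z\cap O$ is a critical point of $A|_W$. By Sard's
theorem, $A(Z\cap O)$ is null. Since $X$ is second countable, countably many
such sets $O$ cover $Z$. This proves (a).

A continuous real function maps a connected space onto an interval, and an
interval of measure zero is a point. This proves (b).

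For (c) we use, as \cite{V} does, Gromov's compactness theorem \cite{G}. Its
version for cycles says that on any compact almost Hermitian manifold the
sets $\{\Vol\le c\}\subset\mathcal M$ are compact; see
\cite[Proposition 1.9]{DW} and \cite[\S2.1]{DIW}. A connected component is
closed, and by (b) it lies in one of these sets. \qed

\medskip
The same last paragraph, with Gromov's theorem for maps, proves (c) for
stable maps of any fixed genus.

\section{Why Sard's theorem appears}\label{example}

This section is not needed for the proof. It realizes the critical values
of an arbitrary function on $T^4=\R^4/\mathbb Z^4$ as volumes of curves.

\begin{proposition}\label{ex}
There is a $2$-torus bundle $M\to T^4$ with the following property. Let
$h\in C^k(T^4)$, where $2\le k\le\infty$, and let $\varepsilon>0$ be small
enough. Then $M$ has an almost Hermitian structure satisfying \eqref{type},
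with $\omega\in C^k$ and $J\in C^{k-1}$, for which the fibre over each
critical point $p$ of $h$ is a curve of volume $1+\varepsilon h(p)$.
\end{proposition}

\begin{proof}
On $T^4$ put $\sigma=dx_1\wedge dx_2+dx_3\wedge dx_4$ and
$\alpha+i\beta=(dx_1+i\,dx_2)\wedge(dx_3+i\,dx_4)$. Then
$\sigma\wedge\alpha=\sigma\wedge\beta=0$. Since $\alpha$ and $\beta$ have
integral periods, there is a principal $\R^2/\mathbb Z^2$-bundle $M\to T^4$
with connection forms $\theta_1,\theta_2$ such that $d\theta_1=-\beta$ and
$d\theta_2=-\alpha$. Let $J_0$ be the almost complex structure with
$(1,0)$-forms $dx_1+i\,dx_2$, $dx_3+i\,dx_4$, $\theta_1+i\theta_2$. Then
\[
\rho_0:=d(\theta_1\wedge\theta_2)
=\operatorname{Re}\bigl((\alpha+i\beta)\wedge(\theta_1+i\theta_2)\bigr).
\]
(This is a known structure on the Iwasawa manifold; compare \cite{FR}.) Set
\[
f=1+\varepsilon h,\qquad \omega=f\,\theta_1\wedge\theta_2+f^{-1}\sigma .
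\]
The form $\omega^2=2\,\theta_1\wedge\theta_2\wedge\sigma+f^{-2}\sigma^2$ is
closed, because $\rho_0\wedge\sigma=0$ and $f^{-2}\sigma^2$ has top degree on
the base. Thus
\[
\omega\wedge d\omega=0,\qquad
d\omega=f\rho_0+df\wedge(\theta_1\wedge\theta_2-f^{-2}\sigma).
\]

We use the following linear algebra \cite[\S2.2]{Hi}. On an oriented $\R^6$,
the real parts $\rho$ of complex volume forms make up an open subset of
$\Lambda^3$. Each such $\rho$ determines a complex structure $J_\rho$,
compatible with the orientation, for which it has type $(3,0)+(0,3)$. The map
$\rho\mapsto J_\rho$ is smooth and invariant under positive scaling.

For small $\varepsilon$ we can therefore define $J=J_{d\omega}$. It is
uniformly close to $J_0$, and $d\omega=\operatorname{Re}\Omega$ for a nowhere
zero $(3,0)$-form $\Omega$. The $(2,3)$-part of $\omega\wedge d\omega=0$ reads
$\omega^{2,0}\wedge\overline\Omega=0$, so $\omega$ has type $(1,1)$. It is
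positive for small $\varepsilon$, since it is positive for $\varepsilon=0$ and
$M$ is compact. Finally, along the fibre over a critical point $p$ we have
$d\omega=f(p)\rho_0$, and hence $J=J_0$. This fibre is therefore a curve, of
volume $f(p)$.
\end{proof}

The proposition has three consequences.
\begin{enumerate}
\item Theorem~\ref{main}(b) implies that a smooth function on $T^4$ is
constant on every connected set of its critical points. So any proof of
Verbitsky's theorem also proves this classical consequence of the
Morse--Sard theorem.

\item Whitney \cite{W} constructed a $C^3$ function on $\R^4$ that is not
constant on an arc of critical points. Rescale it and cut it off to get $h$ on
$T^4$. We obtain $\omega\in C^3$ and $J\in C^2$ satisfying \eqref{type}, and a
continuous path of smooth embedded pseudoholomorphic tori whose volume is not
constant. This regularity is ample for Stokes' formula, so that formula alone
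cannot prove the theorem, even along continuous paths.

\item Take a smooth $h$ equal to $e^{-1/x_1^2}\sin(1/x_1)$ near $x_1=0$. It has
infinitely many critical values. By Theorem~\ref{main}(b), $\mathcal M$ then
has infinitely many components of volume less than $2$. So the additional
assertion in \cite[Corollary 2.11]{V}, that only finitely many components have
volume below a given bound, is false under hypothesis \eqref{type} alone. For
compact $M$ it does hold if $\mathcal M$ is locally connected, since the
components are then open and $\{\Vol\le c\}$ is compact. I do not decide
whether it holds for all compact nearly K\"ahler manifolds.
\end{enumerate}

\section*{Appendix: curves as subsets}

In \cite{V} a curve is a compact set $S$ that is a smooth $J$-invariant
surface of finite area away from a singular set $E$ of Hausdorff dimension
zero. We may take $E$ to be closed. We check that this definition produces no
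new volumes. The check does not involve \eqref{type}.

Integration over $S\setminus E$ is a rectifiable current $T$. Its boundary is
a flat $1$-chain supported in $E$. A flat $1$-chain whose support has zero
length vanishes \cite[4.1.20]{Fe}, so $\partial T=0$. On any almost Hermitian
manifold, a compactly supported closed integral $2$-current whose tangent
planes are positively oriented complex lines equals $u_*[\Sigma]$ for some
curve $u$; see \cite{DSS} and \cite[\S\S4--5]{DW}. Hence
$\int_{S\setminus E}\omega=\Vol(u)$. So Theorem~\ref{main}(a) and the general
form of (b) hold for these sets as well.

\end{document}
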